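# A short proof that hyperspaces of canonical Skula spaces are canonical

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main result of Banakh, Bonnet and Kubiś [BBK] says that the hyperspace of a canonical Skula space is canonically Skula, and it gives the Cantor–Bendixson height of every point of that hyperspace. We give a short, self-contained proof that uses no product theorem and no case analysis on heights. We also correct the clopen selector proposed in [BBK], which is not canonical once the space has two points.

## 1. The theorem

Let $X$ be a compact Hausdorff space, with Cantor–Bendixson derivatives $X^{(\alpha)}$. If $X$ is scattered, the *height* $h(x)=h_X(x)$ of a point $x$ is the ordinal $\alpha$ with $x\in X^{(\alpha)}\setminus X^{(\alpha+1)}$.

A *clopen selector* for $X$ is a family of clopen sets $U_x$, $x\in X$, such that
$$y\le x\iff y\in U_x$$
defines a partial order. Thus $U_x={\downarrow}x$, where ${\downarrow}$ denotes downward closure. The compact Hausdorff spaces that have a clopen selector are the compact *Skula spaces* [DW, BR].

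The selector is *canonical* if each $U_x$ is *unitary with end-point $x$*, meaning that some derivative of $U_x$ equals $\{x\}$. Since $U_x$ is open, $U_x^{(\alpha)}=U_x\cap X^{(\alpha)}$. So the selector is canonical exactly when $X$ is scattered and
$$y<x\ \Longrightarrow\ h(y)<h(x).\tag{1}$$
A *canonical Skula space* is a compact Hausdorff space with a canonical selector.

The *hyperspace* $H=H(X)$ is the set of nonempty closed down-sets of $(X,\le)$. Its topology is generated by the sets
$$U^+=\{K\in H: K\subseteq U\}$$
and their complements, where $U$ ranges over the clopen down-sets of $X$. For $K\in H$, let $\operatorname{Max}K$ be the set of maximal points of $K$. Let $I(K)$ be the set of those maximal points that are isolated in $X$.

Define a strictly increasing function on ordinals by
$$w(0)=0,\qquad w(1+\xi)=\omega^\xi .$$
For a finite set $S\subseteq X$, let
$$\|S\|=\bigoplus_{x\in S}w(h(x))$$
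be the natural (Hessenberg) sum. Here this is just the ordinary sum with the terms in nonincreasing order. In other words, the coefficient of $\omega^\xi$ in the Cantor normal form of $\|S\|$ is the number of points of $S$ of height $1+\xi$.

**Theorem.** *Let $X$ be a canonical Skula space, ordered by a canonical selector. Then $H(X)$ is a canonical Skula space. The sets*
$$V_K=\{L\in H(X): I(K)\subseteq L\subseteq K\},\qquad K\in H(X),$$
*form a canonical selector for it, and for every $K\in H(X)$,*
$$h_{H(X)}(K)=\|\operatorname{Max}K\| .$$

### Previous work

The canonicity of $H(X)$ and the height formula are due to Banakh, Bonnet and Kubiś [BBK, Theorem 4, with Proposition 4.3 and Theorem 4.4]. All references here are to the arXiv version. Theirs is the only earlier proof I know. It has three stages:

1. It reduces the height of $K$ to the heights of principal ideals, using a product decomposition and Telgársky's theorem on heights in products [T].
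2. It treats principal ideals by a transfinite induction with four cases.
3. It argues for canonicity by a further induction on $|\operatorname{Max}K|$.

Bounds on the well-founded rank of the inclusion order are given by a theorem of Zaguia (see [BBK, Theorem 3.4]) and in [GL] and [A+]. That rank is a different invariant from the Cantor–Bendixson height, and we do not use it.

### What is new

**The proof.** We verify the height formula directly, for all $K$ at once. Two local observations replace the three stages above:

- The proposed height drops strictly on $V_K\setminus\{K\}$. This gives both the upper bound and canonicity.
- A non-isolated maximal point of $K$ can be split into any finite number of nearby points of any smaller height. This gives the lower bound.

Beyond elementary topology, we use only Cantor normal form and Alexander's subbase lemma.

**The selector.** Theorem 4.1 of [BBK] proposes the sets $K^+$ as the canonical selector. That choice fails whenever $|X|\ge2$, as we show in Section 3. The sets $V_K$ repair it.

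Three ingredients are borrowed. The compactness argument is standard and also appears in [BBK, Fact 2.2]. The comparison in Step 2 is the usual one for multiset orderings [DM]. Large antichains of points of equal height are already used in the proof of [BBK, Theorem 4.4].

## 2. Proof of the theorem

Write $r(K)=\|\operatorname{Max}K\|$. Step 1 shows in particular that $\operatorname{Max}K$ is finite, so this is defined.

### Step 1. $H$ is compact Hausdorff, and $(V_K)_{K\in H}$ is a clopen selector.

Each $K\in H$ is the union of the open sets ${\downarrow}x$, $x\in K$, and hence of finitely many of them. So $K$ is clopen, $\operatorname{Max}K$ is finite, and $K={\downarrow}\operatorname{Max}K$. The sets $K^+$ are therefore clopen. They separate the points of $H$, so $H$ is Hausdorff.

For compactness, by Alexander's lemma it suffices to consider a cover of $H$ by subbasic sets $A_i^+$ and $H\setminus B_j^+$. Let $B=\bigcap_jB_j$, where the empty intersection is $X$. If $B\ne\emptyset$, then $B$ is a point of $H$ lying in every $B_j^+$, so $B\subseteq A$ for some $A=A_i$. If $B=\emptyset$, put $A=\emptyset$. Since $X$ is compact, finitely many of the $B_j$ have intersection contained in $A$. The corresponding sets $H\setminus B_j^+$ cover $H\setminus A^+$, and we have a finite subcover.

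If $a\in I(K)$, then $K\setminus\{a\}$ is a clopen down-set. Hence
$$V_K=K^+\setminus\bigcup_{a\in I(K)}(K\setminus\{a\})^+$$
is clopen. The relation $L\in V_K$ is reflexive, and it is antisymmetric because it implies $L\subseteq K$. Finally, if $L\in V_K$, then the points of $I(K)$ belong to $L$ and remain maximal there. So $I(K)\subseteq I(L)$, which gives $V_L\subseteq V_K$. This is transitivity.

### Step 2. If $L\in V_K$ and $L\ne K$, then $r(L)<r(K)$.

Put
$$P=\operatorname{Max}K\setminus\operatorname{Max}L,\qquad Q=\operatorname{Max}L\setminus\operatorname{Max}K.$$
These sets are not both empty. Every $y\in Q$ lies strictly below some $x\in\operatorname{Max}K$. Since $y$ is maximal in $L$, we have $x\notin L$, so $x\in P$. It follows that $P\neq\emptyset$.

Let $\alpha$ be the largest height of a point of $P$. Then $\alpha>0$, because $I(K)\subseteq\operatorname{Max}L$. By (1), every point of $Q$ has height less than $\alpha$. Thus $\operatorname{Max}K$ and $\operatorname{Max}L$ have the same points of height greater than $\alpha$, and $\operatorname{Max}K$ has more points of height $\alpha$. Comparing Cantor normal forms gives $r(L)<r(K)$.

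### Step 3. If $\beta<r(K)$, then every neighbourhood $N$ of $K$ contains some $L\ne K$ with $r(L)\ge\beta$.

Since $r(K)>0$, we can choose $x\in\operatorname{Max}K$ of least positive height. Put $S=\operatorname{Max}K\setminus\{x\}$, so that $r(K)=\|S\|+w(h(x))$. There are $\gamma<h(x)$ and an integer $n\ge1$ with
$$\beta\le\|S\|+w(\gamma)\cdot n.\tag{2}$$
Indeed, if $\beta\le\|S\|$, take $\gamma=0$. Otherwise $\beta=\|S\|+\varepsilon$ with $0<\varepsilon<w(h(x))$. Then let $w(\gamma)$ be the leading power of $\omega$ in $\varepsilon$, and take $n$ large.

Consider the map
$$\varphi:X^n\to H,\qquad \varphi(y_1,\dots,y_n)={\downarrow}\bigl(S\cup\{y_1,\dots,y_n\}\bigr).$$
It is continuous, since for each clopen down-set $U$ the preimage of $U^+$ is $U^n$ or $\emptyset$, and so is clopen. Also $\varphi(x,\dots,x)=K$. Hence $x$ has an open neighbourhood $O$ with $\varphi(O^n)\subseteq N$. Shrinking $O$, we may assume $O\subseteq{\downarrow}x\setminus{\downarrow}S$.

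The points of height $\gamma$ are the isolated points of the scattered space $X^{(\gamma)}$, so they are dense in it. The point $x$ lies in $X^{(\gamma)}$ and is not one of them. As $X$ is Hausdorff, $O$ contains infinitely many of them. Choose distinct $y_1,\dots,y_n\in O$ of height $\gamma$, and let $L=\varphi(y_1,\dots,y_n)\in N$.

By (1), the $y_i$ are pairwise incomparable. For $s\in S$, we have $y_i\not\le s$ by the choice of $O$, and $s\not\le y_i$ because $y_i\le x$ and $s\not\le x$. So $\operatorname{Max}L$ is the disjoint union of $S$ and $\{y_1,\dots,y_n\}$. It omits $x$, so $L\ne K$. Since $\gamma$ is smaller than every positive height in $S$, inequality (2) gives
$$r(L)=\|S\|+w(\gamma)\cdot n\ge\beta .$$

### Step 4. Conclusion.

We show by induction on $\beta$ that
$$H^{(\beta)}=\{K\in H:r(K)\ge\beta\}.$$
This is clear for $\beta=0$, and it passes to limit ordinals by intersection. Suppose it holds for $\beta$. If $r(K)=\beta$, then $V_K\cap H^{(\beta)}=\{K\}$ by Step 2, so $K$ is isolated in $H^{(\beta)}$. If $r(K)>\beta$, then $K$ is not isolated in $H^{(\beta)}$, by Step 3. So it holds for $\beta+1$.

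Thus $H$ is scattered and $h_H=r$. Step 2 is now exactly condition (1) for the selector $(V_K)$, so this selector is canonical. ∎

## 3. Comparison with the statements in [BBK]

The theorem gives
$$h_H({\downarrow}x)=w(h(x)),\qquad h_H({\downarrow}\sigma)=\bigoplus_{x\in\sigma}h_H({\downarrow}x)$$
for every $x\in X$ and every nonempty finite antichain $\sigma$. These are the height formulas of [BBK, Theorem 4.4 and Proposition 4.3].

Theorem 4.1 and Computation Rules 4.5 of [BBK] also assert that every $K^+$ is unitary with end-point $K$. The correct statement is the following.

**Corollary.** *Let $X$ be as in the theorem and let $K\in H(X)$. Then $K^+$ is unitary with end-point $K$ if and only if $I(K)=\emptyset$ or $|K|=1$. In particular, this holds for every principal ideal $K={\downarrow}x$. The selector $(K^+)_{K\in H(X)}$ is not canonical if $|X|\ge2$.*

*Proof.* By (1), every isolated point of $X$ is minimal.

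If $I(K)=\emptyset$ or $|K|=1$, then $K^+=V_K$ and the theorem applies. This covers $K={\downarrow}x$: either $x$ is not isolated and $I(K)=\emptyset$, or $x$ is isolated and $K=\{x\}$.

Otherwise, choose $a\in I(K)$ and put $L=K\setminus\{a\}$, which belongs to $K^+$. Since $a$ is minimal, $\operatorname{Max}L=\operatorname{Max}K\setminus\{a\}$. Hence $h_H(L)=h_H(K)$, and no derivative of the open set $K^+$ equals $\{K\}$.

Finally, a scattered Hausdorff space with at least two points has two isolated points $a,b$. Then $K=\{a,b\}$ belongs to $H(X)$, and $K^+=\{\{a\},\{b\},\{a,b\}\}$ is a three-point discrete space, which is not unitary. ∎

So Theorem 4 of [BBK] holds in full, including its height formula, with $V_K$ in place of $K^+$ as the witnessing selector.

## References

[A+] S. Abriola, S. Halfon, A. Lopez, S. Schmitz, Ph. Schnoebelen and I. Vialard, *Measuring well-quasi-ordered finitary powersets*, arXiv:2312.14587.

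[BBK] T. Banakh, R. Bonnet and W. Kubiś, *Vietoris hyperspaces over scattered Priestley spaces*, arXiv:2007.12890.

[BR] R. Bonnet and M. Rubin, *On well-generated Boolean algebras*, Ann. Pure Appl. Logic 105 (2000), 1–50.

[DM] N. Dershowitz and Z. Manna, *Proving termination with multiset orderings*, Comm. ACM 22 (1979), 465–476.

[DW] A. Dow and S. Watson, *Skula spaces*, Comment. Math. Univ. Carolin. 31 (1990), 27–31.

[GL] J. Goubault-Larrecq and B. Laboureix, *Statures and sobrification ranks of Noetherian spaces*, arXiv:2112.06828.

[T] R. Telgársky, *Derivatives of Cartesian product and dispersed spaces*, Colloq. Math. 19 (1968), 59–66.
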